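\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\Ki}{K_\infty}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The Diophantine spectra of algebraic points\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the real numbers, Schmidt's Subspace Theorem determines the Diophantine exponents of algebraic points. We prove that over the Laurent series with coefficients in a finite field, algebraic points are instead dense in the spectrum. The ordinary and uniform exponents of any point, matrix or weighted system of linear forms are simultaneously limits of those of algebraic ones. We also extend a theorem of Schmidt and Thakur to every dimension. Algebraic points attain every rational pair of uniform exponents allowed by German's inequalities, and every rational tuple of ordinary exponents that satisfies Laurent's inequalities strictly.
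\end{abstract}

\section{Introduction}

We fix a finite field $\mathbb{F}$ of characteristic $p$ and write $A=\mathbb{F}[T]$, $K=\mathbb{F}(T)$ and $\Ki=\mathbb{F}((1/T))$. The degree of a vector is the largest degree of its coordinates, and $|x|=e^{\deg x}$. Let $n\geq1$. A point $\bt=(\theta_1,\dots,\theta_n)\in\Ki^n$ is \emph{algebraic} if its coordinates are algebraic over $K$. It is \emph{proper} if the coordinates of $u=(1,\theta_1,\dots,\theta_n)$ are linearly independent over $K$.

For $0\leq d\leq n-1$, consider the inequalities
\[
|z|\leq H,\qquad |u\,\lrcorner\, z|\leq H^{-\omega}
\]
in a non-zero unknown $z\in\bigwedge^{n-d}A^{n+1}$, where $\lrcorner$ denotes contraction. The exponent $\omega_d(\bt)$ is the supremum of the $\omega$ for which they are solvable for an unbounded set of $H$. Asking for a solution for all large $H$ gives the uniform exponent $\hat\omega_d(\bt)$. These are the analogues of M.~Laurent's exponents \cite{Lau} of approximation by rational affine subspaces of dimension $d$. The case $d=0$ is simultaneous approximation, and $d=n-1$ is the case of one linear form. The \emph{spectrum} of a family of exponents is the set of its values at proper points.

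For real numbers, W.~M.~Schmidt's theorem \cite{Sch70} implies that $\omega_d=\hat\omega_d=(d+1)/(n-d)$ at every proper algebraic point. K.~Mahler \cite{Mah49} observed that this fails over $\Ki$, already for $n=1$. This raises the problem of finding which part of a spectrum is occupied by algebraic points. In dimension one, D.~Thakur \cite{Tha99} and W.~M.~Schmidt \cite{Sch00} independently proved the following result by means of continued fractions.

\begin{thm}[Thakur, 1999; Schmidt, 2000]\label{ST}
Let $n=1$. Every rational number $\omega\geq1$ is the exponent $\omega_0$ of a proper algebraic point.
\end{thm}

In higher dimension, particular algebraic points were studied by B.~de Mathan \cite{dM}. The exponents attached to the powers of one series were studied by D.~Thakur \cite{Tha11}, T.~Ooto \cite{Ooto}, and J.~Bell and Y.~Bugeaud \cite{BB}. For $n\geq2$ the uniform exponents are no longer constant, and the $2n$ exponents are linked by transference inequalities. We know of no published description of their joint values at algebraic points, even up to closure.

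Two spectra of real points will serve as references. In both cases the first author named proved the inequalities, and the second proved that they suffice \cite{Lau,RoySpec,Ger,Mar}.

\begin{thm}[Laurent, 2009, and Roy, 2016; German, 2012, and Marnat, 2018]\label{known}
The spectrum of $(\omega_0,\dots,\omega_{n-1})$ is described by
\begin{equation}\label{L}\tag{$\ast$}
\omega_0\geq\frac1n,\qquad
\frac{d\,\omega_d}{\omega_d+d+1}\leq\omega_{d-1}\leq\frac{(n-d)\omega_d-1}{n-d+1}\quad(1\leq d\leq n-1).
\end{equation}
For $n\geq2$, the spectrum of $(\hat\omega,\hat\lambda)=(\hat\omega_{n-1},\hat\omega_0)$ is described by
\begin{equation}\label{G}\tag{$\ast\ast$}
\hat\omega\geq n,\qquad
\frac{\hat\omega-1}{(n-1)\hat\omega}\leq\hat\lambda\leq\frac{\hat\omega-n+1}{\hat\omega}.
\end{equation}
\end{thm}

The spectra over $\Ki$ are the same as over $\mathbb{R}$, as we recall in Section~\ref{PGN}. Our main result is that algebraic points are dense in all of them.

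\begin{thm}\label{dense}
Every point $\bt\in\Ki^n$ is the limit of a sequence of algebraic points $\bt_i$ such that, in $[0,+\infty]$,
\[
\omega_d(\bt_i)\to\omega_d(\bt)\quad\text{and}\quad\hat\omega_d(\bt_i)\to\hat\omega_d(\bt)\qquad(0\leq d\leq n-1).
\]
If $\hat\omega_{n-1}(\bt)$ is finite, the points $\bt_i$ can be taken proper.
\end{thm}

Hence a closed condition on the exponents that holds at all algebraic points holds at all points. The proof needs no description of the joint spectrum of the $2n$ exponents. It applies to matrices, and to any system of linear forms with real weights (Theorem~\ref{main}).

For example, A.~Marnat \cite{Mar} proved that the $n$ uniform exponents are algebraically independent for $n\geq3$, using points with finite exponents. By Theorem~\ref{dense}, they remain so on the proper algebraic points of $\Ki^n$.

For the two spectra of Theorem~\ref{known} we also obtain exact values.

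\begin{thm}\label{unif}
Let $n\geq2$, and let $\hat\omega,\hat\lambda$ be rational numbers satisfying \eqref{G}. There is a proper algebraic point $\bt\in\Ki^n$ with $\hat\omega_{n-1}(\bt)=\hat\omega$ and $\hat\omega_0(\bt)=\hat\lambda$.
\end{thm}

\begin{thm}\label{ord}
Let $\omega_0,\dots,\omega_{n-1}$ be positive rational numbers for which all the inequalities \eqref{L} hold strictly. There is a proper algebraic point $\bt\in\Ki^n$ with $\omega_d(\bt)=\omega_d$ for $0\leq d\leq n-1$.
\end{thm}

For $n=1$, Theorem~\ref{ord} is the case $\omega>1$ of Theorem~\ref{ST}. We do not treat two finer questions: whether algebraic points can have irrational exponents, and which boundary points of \eqref{L} they attain.

Section~\ref{PGN} sets up the parametric geometry of numbers over $\Ki$ and states the general form of Theorem~\ref{dense}, which is proved in Section~\ref{Sdense}. Theorems~\ref{unif} and~\ref{ord} are proved in Sections~\ref{Sunif} and~\ref{Sord}.

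\section{Parametric Geometry of Numbers over $\Ki$}\label{PGN}

This theory is due to W.~M.~Schmidt and L.~Summerer \cite{SS09,SS13} and to D.~Roy \cite{RoyParam}. D.~Roy and M.~Waldschmidt \cite{RW} carried it over to $\Ki$ for one linear form. We need arbitrary weights, so we include the basic facts. All norms are written logarithmically.

Let $N\geq2$. A \emph{norm} on $\Ki^N$ is a function of the form
\[
\nu\Big(\sum_i c_ie_i\Big)=\max_i(\deg c_i+r_i),
\]
where $(e_i)$ is a basis and the $r_i$ are real numbers. We say that $(e_i)$ \emph{splits} $\nu$, with values $r_i$. For any other norm $\mu$, the ultrametric inequality gives
\begin{equation}\label{comp}
\sup_{x\neq0}\big(\mu(x)-\nu(x)\big)=\max_i\big(\mu(e_i)-r_i\big).
\end{equation}
We put $\|\mu-\nu\|=\sup_{x\neq0}|\mu(x)-\nu(x)|$. On $\mathbb{R}^N$, the symbol $\|\cdot\|$ is the maximum norm.

For $I\subset\{1,\dots,N\}$, let $e_I$ be the wedge product of the $e_i$ with $i\in I$, and let $r_I=\sum_{i\in I}r_i$. We use this notation for all families of vectors or of real numbers, and we write $[j]=\{1,\dots,j\}$. The norm $\nu$ extends to $\bigwedge^j\Ki^N$ as the norm split by the $e_I$ with values $r_I$. Expanding a product shows that
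\[
\nu(x_1\wedge\dots\wedge x_j)\leq\nu(x_1)+\dots+\nu(x_j).
\]
With \eqref{comp}, this shows that the extension does not depend on the splitting basis, and that the extensions of $\mu$ and $\nu$ differ by at most $j\|\mu-\nu\|$.

The $i$-th \emph{minimum} $L_i$ of $\nu$ is the least $L$ such that $A^N$ contains $i$ independent vectors with $\nu(x)\leq L$. The minima of two norms $\mu,\nu$ differ by at most $\|\mu-\nu\|$. The next lemma goes back to Mahler \cite{Mah41}.

\begin{lem}\label{red}
Every norm $\nu$ is split by a basis $x_1,\dots,x_N$ of $A^N$ with $\nu(x_i)=L_i$.
\end{lem}

\begin{proof}
On $A^N\setminus\{0\}$, the values of $\nu$ are bounded below and lie in finitely many classes modulo $\mathbb{Z}$. So there is a basis of $A^N$ for which $\sum\nu(x_i)$ is minimal.

Suppose that $\nu(\sum c_ix_i)<\max\nu(c_ix_i)$ for some $c_i\in\Ki$. Discard the terms below the maximum, replace each remaining $c_i$ by its leading monomial, and divide by a monomial $c_k$ of least degree. This gives a vector of $x_k+\sum_{i\neq k}Ax_i$ with norm less than $\nu(x_k)$, which contradicts minimality.

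Thus the basis splits $\nu$. Order it by increasing norm. Every vector of $A^N$ outside the span of $x_1,\dots,x_{i-1}$ then has norm at least $\nu(x_i)$.
\end{proof}

We call such a basis \emph{reduced}. It shows that $L_1+\dots+L_k$ is the least norm of a non-zero element of $\bigwedge^kA^N$.

Now let $\bl=(\ell_1,\dots,\ell_N)$ be independent linear forms on $\Ki^N$, with dual basis $g_1,\dots,g_N$. Let $\ba=(a_1,\dots,a_N)$ be real weights with $a_1\leq\dots\leq a_N$. We consider the norms
\[
\nu_t(x)=\max_i\big(\deg\ell_i(x)+a_it\big)\qquad(t\geq0)
\]
and their minima $\bL(t)=(L_1(t),\dots,L_N(t))$. Let $\cF(\bl,\ba)$ be the set of limit points of $\bL(t)/t$ as $t\to\infty$. It is compact and non-empty.

Put $J=\{j : a_j<a_{j+1}\}$. A \emph{flag} is a chain $V=(V_j)_{j\in J}$ of subspaces of $\Ki^N$ with $\dim V_j=j$. The flag of the family $(\nu_t)$ is given by $V_j=\langle g_1,\dots,g_j\rangle$.

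\begin{lem}\label{flag}
If two families $(\nu_t)$ and $(\nu'_t)$ have the same weights and the same flag, then $\|\nu_t-\nu'_t\|$ is a non-increasing function of $t$. In particular they have the same limit set.
\end{lem}

\begin{proof}
Each $g'_i$ is a combination of the $g_l$ with $a_l\leq a_i$. Hence $\nu_t(g_i')-a_it$ is non-increasing. By \eqref{comp}, so is $\sup(\nu_t-\nu'_t)$. The same holds with the two families exchanged.
\end{proof}

To a point $\bt\in\Ki^n$ we attach $N=n+1$, the weights $(0,\dots,0,1)$ and the forms
\[
X_1,\ \dots,\ X_n,\quad X_0+\theta_1X_1+\dots+\theta_nX_n .
\]
We write $\bL_{\bt}$ for the minima. Their sum is $t$. Set $S_k(y)=y_1+\dots+y_k$ for $y\in\mathbb{R}^N$. The following dictionary is the same as in the real case \cite{SS09,RoySpec}.

\begin{prop}\label{dict}
For $1\leq k\leq n$ we have
\[
\liminf_{t\to\infty}\frac{S_k(\bL_{\bt}(t))}{t}=\frac1{1+\omega_{n-k}(\bt)},\qquad
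\limsup_{t\to\infty}\frac{S_k(\bL_{\bt}(t))}{t}=\frac1{1+\hat\omega_{n-k}(\bt)}.
\]
\end{prop}

\begin{proof}
On $\bigwedge^k\Ki^N$ we have $\nu_t(z)=\max(\deg z,\ \deg(u\,\lrcorner\,z)+t)+O(1)$, uniformly for $t\geq0$. Up to a bounded error, the inequalities defining the exponents are therefore solvable for $H=e^h$ exactly when $S_k(\bL_{\bt}((1+\omega)h))\leq h$.
\end{proof}

The maps $\bL_{\bt}$ are modelled by Roy's systems, which we describe as follows.

\begin{defn}
Let $h_1(t),\dots,h_N(t)$ be continuous non-negative functions on $[t_0,\infty)$ with sum $t$. Assume that at each moment one of them, called \emph{active}, grows with slope $1$ while the others are constant. The active coordinate changes only on a locally finite set of \emph{switch times}, where it is replaced by a strictly smaller one. The map $\bP(t)$ that lists the $h_l(t)$ in non-decreasing order is an \emph{$N$-system}.

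It is \emph{integral} if the $h_l$ are integers at $t_0$ and at the switch times. It is \emph{self-similar} of ratio $\rho>1$ if $P_1(t_0)>0$ and $\bP(\rho t)=\rho\bP(t)$ for $t\geq t_0$.
\end{defn}

In constructions we may also pass from the active coordinate to an equal one, since this only exchanges two names. Moves of length zero are omitted.

\begin{thm}[Roy, 2015; Roy and Waldschmidt, 2017]\label{RW}
Modulo bounded functions, the maps $\bL_{\bt}$ with $\bt\in\Ki^n$ are the integral $(n+1)$-systems. The same is true of the corresponding maps for $\bt\in\mathbb{R}^n$.
\end{thm}

See \cite[Theorem 1.3]{RoyParam} and \cite[Theorem A]{RW}. The systems of \cite{RW} start at $t=0$. This is no restriction: any state is reached from $0$ by raising the coordinates one after the other, the active one last. Theorem~\ref{RW} identifies the spectra over $\mathbb{R}$ and over $\Ki$. We use it for nothing else.

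For real linear forms with algebraic coefficients, the analogue of $\cF(\bl,\ba)$ is a single point, by the parametric Subspace Theorem \cite{FW}. Over $\Ki$ we prove the following.

\begin{thm}\label{main}
Let $\bl$ be any system of $N$ independent linear forms on $\Ki^N$, and let $\ba$ be any weights. There are systems $\bl_i$ with coefficients in $\Ki$, algebraic over $K$, such that $\bl_i\to\bl$ and $\cF(\bl_i,\ba)\to\cF(\bl,\ba)$ for the Hausdorff distance.
\end{thm}

\section{Proof of Theorems \ref{dense} and \ref{main}}\label{Sdense}

We choose two times at which the rescaled minima almost agree and whose ratio is a power of $p$. We then close up the trajectory between them by means of the Frobenius map.

Two earlier ideas are behind this. The series of Theorem~\ref{ST} are fixed points of a M\"obius transformation composed with a power of Frobenius. For one real linear form, Roy \cite{RoyTop} showed that self-similar systems are dense in every spectrum, by deforming systems. Our argument works directly with flags.

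Let $\rho>1$ be a power of $p$. Denote by $x^{(\rho)}$ the vector, multivector or matrix obtained from $x$ by raising each coordinate to the power $\rho$. Given $\gamma\in\mathrm{GL}_N(K)$, define a map $\Psi$ on flags by letting $(\Psi V)_j$ be the span of the vectors $\gamma x^{(\rho)}$ with $x\in V_j$.

\begin{lem}\label{per}
Let $U$ be a non-empty closed set of flags with $\Psi(U)\subset U$. Then $U$ contains a periodic point of $\Psi$. The subspaces of a periodic flag have bases with algebraic coordinates.
\end{lem}

\begin{proof}
Let $D(V,W)$ be the largest of the projective distances $|v\wedge w|/(|v||w|)$ between the Pl\"ucker vectors $v$ of $V_j$ and $w$ of $W_j$. The flags form a compact metric space. Frobenius raises distances to the power $\rho$, and $\gamma$ is Lipschitz. Hence there is $\eta>0$ such that
\[
D(V,W)\leq\eta\quad\Longrightarrow\quad D(\Psi V,\Psi W)\leq D(V,W)/2 .
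\]
By compactness, an orbit in $U$ contains points $V$ and $\Psi^mV$, with $m\geq1$, at distance at most $\eta$. The sequence $(\Psi^{km}V)_k$ is then Cauchy. Its limit lies in $U$ and is fixed by $\Psi^m$.

Let $w$ be a Pl\"ucker vector of a flag fixed by $\Psi^m$, and put $\sigma=\rho^m$. Then $w^{(\sigma)}$ is proportional to $Mw$ for some invertible matrix $M$ over $K$. After multiplying $w$ by a non-zero scalar in an algebraic closure of $\Ki$, we have $w^{(\sigma)}=Mw$. The $K$-algebra generated by the coordinates of $w$ is then spanned by the monomials whose exponents are all less than $\sigma$. It has finite dimension, so the ratios of the Pl\"ucker coordinates are algebraic.
\end{proof}

The map $\Psi$ also acts on norms. If $(e_i)$ splits $\nu$ with values $r_i$, let $\Psi\nu$ be the norm split by $(\gamma e_i^{(\rho)})$ with values $\rho r_i$. For every vector or multivector $w$,
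\begin{equation}\label{twist}
(\Psi\nu)(\gamma w^{(\rho)})=\rho\,\nu(w).
\end{equation}
By \eqref{comp} and \eqref{twist}, the norm $\Psi\nu$ does not depend on the splitting basis.

We now prove Theorem~\ref{main}. If all weights are equal, then $\cF(\bl,\ba)=\{\ba\}$ for every $\bl$, and the result follows from the density of $K$ in $\Ki$. Otherwise we rescale $t$ so that $|a_i|\leq1$ for all $i$, and we put
\[
\kappa=\min_{j\in J}(a_{j+1}-a_j)>0 .
\]
Then
\begin{equation}\label{gap}
a_I\geq a_{[j]}+\kappa\qquad\text{if } j\in J,\ \#I=j \text{ and } I\neq[j].
\end{equation}
Fix $\varepsilon$ with $0<\varepsilon\leq\kappa/(16N)$. The constants $c_0,c_1,\dots$ below depend only on $\mathbb{F}$, $N$ and $\kappa$. For $j\in J$, write $\xi_j=g_{[j]}$, and let $\lambda_j(w)$ be the coordinate of $w\in\bigwedge^j\Ki^N$ along $\xi_j$ in the basis $(g_I)$. We have
\begin{equation}\label{lam}
\nu_t(\xi_j)=a_{[j]}t,\qquad \deg\lambda_j(w)\leq\nu_t(w)-a_{[j]}t .
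\end{equation}

\paragraph{Choice of two times.}
For each $t$, choose a reduced basis $(x_i)$ for $\nu_t$. For $j\in J$, write $\xi_j=\sum_Ib_Ix_I$. By \eqref{lam},
\[
\deg b_I\leq a_{[j]}t-L_I(t),\qquad \deg\lambda_j(x_I)\leq L_I(t)-a_{[j]}t .
\]
Since $\sum_Ib_I\lambda_j(x_I)=1$, one of the terms has degree at least $0$. So there is a set $I=I_j(t)$ for which both inequalities are equalities:
\begin{equation}\label{pivot}
\deg b_I=a_{[j]}t-L_I(t),\qquad \deg\lambda_j(x_I)=L_I(t)-a_{[j]}t .
\end{equation}

The function $\bL(t)/t$ is bounded for $t\geq1$. Hence there is an infinite set of powers of $p$ on which all the $I_j(t)$ are constant and $\bL(t)/t$ varies by at most $\varepsilon$. In this set we choose first a large $t_1$, and then a much larger $t_2=\rho t_1$ with $\rho\geq4$. We can do so in such a way that
\begin{equation}\label{arc}
\{\bL(t)/t : t_1\leq t\leq t_2\}\ \text{ is within Hausdorff distance $\varepsilon$ of }\ \cF(\bl,\ba).
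\end{equation}
Put $\delta=\varepsilon t_2$, which we may take as large as we wish. Then
\begin{equation}\label{rec}
\|\bL(t_2)-\rho\bL(t_1)\|\leq\delta .
\end{equation}
From now on, $(x_i)$ and the $b_I$ refer to the time $t_1$, and $(y_i)$ is the reduced basis chosen at $t_2$.

\paragraph{Choice of $\gamma$.}
Let $\mathcal{D}=\{1,T,\dots,T^{N-1}\}$. For $d\in\mathcal{D}^N$, define $\gamma\in\mathrm{GL}_N(K)$ by
\[
\gamma x_i^{(\rho)}=d_iy_i\qquad(1\leq i\leq N).
\]
Then $\lambda_j(\gamma\xi_j^{(\rho)})=f_j(d)$, where
\[
f_j(Z_1,\dots,Z_N)=\sum_{\#I=j}b_I^{\,\rho}\,\lambda_j(y_I)\prod_{i\in I}Z_i .
\]
Let $H(f)$ be the largest degree in $T$ of a coefficient of $f$. By \eqref{pivot}, the coefficient of $f_j$ indexed by $I=I_j(t_1)=I_j(t_2)$ has degree $L_I(t_2)-\rho L_I(t_1)$. So \eqref{rec} gives $H(f_j)\geq-N\delta$.

We choose $d$ so as to avoid cancellation in all the $f_j(d)$. Their product $f=\prod_{j\in J}f_j$ satisfies $H(f)=\sum_j H(f_j)$ by Gauss's lemma. It has degree less than $N$ in each variable, so Lagrange interpolation on $\mathcal{D}^N$ provides $d$ with $\deg f(d)\geq H(f)-c_0$. Every factor satisfies $\deg f_j(d)\leq H(f_j)+N^2$. It follows that $\deg f_j(d)\geq H(f_j)-c_0-N^3$ for each $j$. We fix this $d$. As $\delta$ is large,
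\begin{equation}\label{nocancel}
\deg\lambda_j(\gamma\xi_j^{(\rho)})\geq-2N\delta\qquad(j\in J).
\end{equation}

The norm $\Psi\nu_{t_1}$ is split by $(y_i)$, with values $\rho L_i(t_1)-\deg d_i$. By \eqref{rec},
\begin{equation}\label{close}
\|\Psi\nu_{t_1}-\nu_{t_2}\|\leq\delta+N\leq2\delta .
\end{equation}
Frobenius maps bases of $A^N$ to bases of $A^N$. Thus $T^NA^N\subset\gamma A^N\subset A^N$. It also follows from Lemma~\ref{red} that, for any norm $\nu$, the minima of $\Psi\nu$ relative to $\gamma A^N$ are $\rho$ times the minima of $\nu$. Hence
\begin{equation}\label{minima}
\text{the minima of $\Psi\nu$ differ from $\rho$ times those of $\nu$ by at most $N$.}
\end{equation}

\paragraph{An invariant set of flags.}
Put $\tau=t_2-4N\delta/\kappa$. Our choices give $\tau\geq3t_2/4$ and $\tau-t_1\geq t_2/2$. Let $U$ be the set of flags $V$ such that each $V_j$ has a Pl\"ucker vector $w_j$ with
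\[
\lambda_j(w_j)=1\qquad\text{and}\qquad\nu_\tau(w_j)\leq a_{[j]}\tau .
\]
This set is closed and contains the flag of $\bl$. We claim that $\Psi(U)\subset U$.

Let $V\in U$ and $j\in J$. The multivector $w_j-\xi_j$ involves only the $g_I$ with $I\neq[j]$. So \eqref{gap} gives
\[
\nu_{t_1}(w_j-\xi_j)\leq a_{[j]}t_1-\kappa(\tau-t_1),\qquad\nu_{t_1}(w_j)=a_{[j]}t_1 .
\]
Put $z=\gamma w_j^{(\rho)}$, which is a Pl\"ucker vector of $(\Psi V)_j$. By \eqref{twist} and \eqref{close},
\[
\nu_{t_2}(z)\leq a_{[j]}t_2+2N\delta .
\]
In the same way, using also \eqref{lam},
\[
\deg\lambda_j\big(z-\gamma\xi_j^{(\rho)}\big)\leq2N\delta-\rho\kappa(\tau-t_1)\leq 2N\delta-2\kappa t_2<-2N\delta .
\]
With \eqref{nocancel}, this yields $\deg\lambda_j(z)\geq-2N\delta$. Therefore $z'=z/\lambda_j(z)$ satisfies $\nu_{t_2}(z'-\xi_j)\leq a_{[j]}t_2+4N\delta$. A second use of \eqref{gap} gives
\[
\nu_\tau(z'-\xi_j)\leq a_{[j]}\tau+4N\delta-\kappa(t_2-\tau)=a_{[j]}\tau .
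\]
This proves the claim.

\paragraph{The minima attached to the flags of $U$.}
Let $V\in U$. We define a basis $(g_i^V)$ adapted to $V$. Given $i$, let $j$ be the largest index with $a_j=a_i$. If $j=N$, put $g_i^V=g_i$. Otherwise $V_j$ contains a unique vector of the form
\[
g_i^V=g_i+\sum_{l>j}m_{li}\,g_l .
\]
Up to sign, $m_{li}$ is the coordinate of $w_j$ along $g_I$ for $I=([j]\setminus\{i\})\cup\{l\}$. Hence
\begin{equation}\label{small}
\deg m_{li}\leq-(a_l-a_i)\tau\leq-\kappa\tau .
\end{equation}
The inverse of this unipotent change of basis satisfies the same bounds. Let $\nu_t^V$ be the norm split by $(g^V_i)$ with values $a_it$, and let $\bL^V(t)$ be its minima. By \eqref{comp} and \eqref{small}, and since $|a_i|\leq1$,
\begin{equation}\label{shadow}
\nu^V_t=\nu_t\quad(t\leq\tau),\qquad\|\nu_t^V-\nu_t\|\leq2(t-\tau)\quad(t\geq\tau).
\end{equation}
In particular,
\begin{equation}\label{first}
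\Big\|\frac{\bL^V(t)}t-\frac{\bL(t)}t\Big\|\leq c_1\varepsilon\qquad(t_1\leq t\leq t_2).
\end{equation}

The two families $t\mapsto\Psi\nu^V_{t/\rho}$ and $t\mapsto\nu_t^{\Psi V}$ have the weights $\ba$ and the flag $\Psi V$. At $t=t_2$ they differ by at most $2\delta+8N\delta/\kappa$, by \eqref{close} and \eqref{shadow}. Lemma~\ref{flag} extends this bound to all $t\geq t_2$. Together with \eqref{minima}, we obtain
\[
\|\bL^{\Psi V}(\rho t)-\rho\bL^V(t)\|\leq c_2\delta\qquad(t\geq t_1).
\]
Since $\delta=\varepsilon\rho t_1$, this reads
\[
\Big\|\frac{\bL^{\Psi V}(\rho t)}{\rho t}-\frac{\bL^V(t)}t\Big\|\leq c_2\varepsilon\,\frac{t_1}t\qquad(t\geq t_1).
\]
Apply this inequality to $(V,t)$, then to $(\Psi V,\rho t)$, and so on. The errors form a geometric series. With \eqref{first}, we get for every $V\in U$
\begin{equation}\label{final}
\Big\|\frac{\bL^{\Psi^kV}(\rho^kt)}{\rho^kt}-\frac{\bL(t)}t\Big\|\leq c_3\varepsilon\qquad(k\geq0,\ t_1\leq t\leq t_2).
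\end{equation}

\paragraph{Conclusion.}
By Lemma~\ref{per}, the set $U$ contains a periodic flag $W$. For each $k$ we have $W=\Psi^kV$ for some $V\in U$. Hence \eqref{final} holds with $\bL^W$ in place of $\bL^{\Psi^kV}$. The intervals $[\rho^kt_1,\rho^kt_2]$ cover $[t_1,\infty)$. By \eqref{arc}, the limit set of $\bL^W(t)/t$ is therefore within Hausdorff distance $(c_3+1)\varepsilon$ of $\cF(\bl,\ba)$.

Each $W_j$ has a basis with algebraic coordinates, so the vectors with algebraic coordinates are dense in it. We can thus replace $(g_i^W)$ by an arbitrarily close algebraic basis with the same flag. By Lemma~\ref{flag}, the limit set does not change. By \eqref{small}, the dual system of linear forms is as close to $\bl$ as we wish when $t_2$ is large. Letting $\varepsilon$ tend to $0$ proves Theorem~\ref{main}.\qed

\bigskip
\noindent\textit{Proof of Theorem~\ref{dense}.}
Apply Theorem~\ref{main} to the forms attached to $\bt$. For large $i$, the last form of $\bl_i$ is proportional to the last form attached to an algebraic point $\bt_i$, and $\bt_i\to\bt$. Here the flag is just the kernel of this form. By Lemma~\ref{flag}, the limit set of $\bL_{\bt_i}(t)/t$ is $\cF(\bl_i,\ba)$.

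By Proposition~\ref{dict}, the numbers $1/(1+\omega_{n-k})$ and $1/(1+\hat\omega_{n-k})$ are the minimum and the maximum of $S_k$ on the limit set. Hence all the exponents converge. Finally, a point which is not proper has $\hat\omega_{n-1}=+\infty$, which gives the last assertion.\qed

\begin{rmq}
For a matrix $\Theta$, take the forms $X_l$ with weight $0$ and the forms $Y_i+\sum_l\Theta_{il}X_l$ with weight $1$. The flag is the graph of $-\Theta$, and a nearby algebraic flag is the graph of an algebraic matrix. So the limit set of any matrix is a limit of the limit sets of algebraic matrices of the same size.
\end{rmq}

\section{Proof of Theorem \ref{unif}}\label{Sunif}

To obtain exact values, we show that self-similar systems are realized by algebraic points when their ratio is a power of $p$. The elementary changes of basis below are those of Roy and Waldschmidt \cite[\S3]{RW}.

\begin{prop}\label{real}
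Let $\bP$ be an integral self-similar $(n+1)$-system whose ratio $\rho$ is a power of $p$. There is a proper algebraic point $\bt\in\Ki^n$ such that $\bL_{\bt}-\bP$ is bounded.
\end{prop}

\begin{proof}
Since $P_1$ is unbounded, each coordinate becomes active infinitely often. Discard an initial interval, and let $t_0<t_1<\cdots$ be the switch times. Let $h_{k_i}$ be active on $[t_i,t_{i+1}]$.

There is $r$ with $t_{i+r}=\rho t_i$ for all $i$. The state at $t_r$, with its active coordinate, is $\rho$ times the state at $t_0$ up to a permutation of the names. We name the coordinates in the later periods by iterating this permutation. After replacing $\rho$ by one of its powers, we may therefore assume that $h_l(\rho t)=\rho h_l(t)$ and $k_{i+r}=k_i$.

The number
\[
b_i=h_{k_i}(t_{i+1})-h_{k_{i+1}}(t_{i+1})
\]
is a positive integer. Let $E_i$ be the identity matrix with the additional entry $T^{b_i}$ in position $(k_i,k_{i+1})$. Then $E_{i+r}=E_i^{(\rho)}$. Let $\mathcal{C}_k$ be the set of vectors whose $k$-th coordinate has strictly larger degree than all the others. We have
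\begin{equation}\label{cone}
v\in\mathcal{C}_{k_{i+1}}\quad\Longrightarrow\quad E_iv\in\mathcal{C}_{k_i}\ \text{ and }\ \deg E_iv=\deg v+b_i .
\end{equation}

Apply Lemma~\ref{per} to flags consisting of one line, with $\gamma=E_0\cdots E_{r-1}$. The lines spanned by the vectors of $\mathcal{C}_{k_0}$ form a closed set, which $\Psi$ preserves by \eqref{cone}. Let $u\in\mathcal{C}_{k_0}$ span a periodic line, and normalize it so that $\deg u=h_{k_0}(t_0)-t_0$. For every multiple $m$ of its period, $u$ is proportional to $E_0\cdots E_{mr-1}u^{(\rho^m)}$. By \eqref{cone}, the vector $u_i=(E_0\cdots E_{i-1})^{-1}u$ thus lies in $\mathcal{C}_{k_i}$ for every $i$, and $\deg u_{i+1}=\deg u_i-b_i$.

Let $x_{i,1},\dots,x_{i,N}$ be the rows of $(E_0\cdots E_{i-1})^{-1}$. They form a basis of $A^N$. Passing from $i$ to $i+1$ changes only the row $k_i$, from which $T^{b_i}x_{i,k_{i+1}}$ is subtracted. By induction,
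\begin{equation}\label{rows}
\deg x_{i,l}\leq h_l(t_i),\qquad \deg(x_{i,k_i}\cdot u)=\deg u_i=h_{k_i}(t_i)-t_i .
\end{equation}
We claim that for $t_i\leq t\leq t_{i+1}$ and every $l$,
\begin{equation}\label{upper}
\max\big(\deg x_{i,l},\ \deg(x_{i,l}\cdot u)+t\big)\leq h_l(t).
\end{equation}
For $l=k_i$ this follows directly from \eqref{rows}. For $l\neq k_i$, let $i'>i$ be the first index with $k_{i'}=l$. Then $x_{i',l}=x_{i,l}$ and $h_l(t_{i'})=h_l(t)$. So $\deg(x_{i,l}\cdot u)=h_l(t)-t_{i'}$, and $t\leq t_{i'}$ gives the claim.

For $i=0$, this computation shows that no coordinate of $u$ vanishes. Hence $u$ is proportional to $(1,\bt)$ for a point $\bt$, which is algebraic by Lemma~\ref{per}. The left side of \eqref{upper} is $\nu_t(x_{i,l})+O(1)$ for the norms attached to $\bt$. So each component of $\bL_{\bt}-\bP$ is bounded above. These components have sum $0$, so they are bounded. In particular $L_1$ is unbounded, and $\bt$ is proper.
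\end{proof}

Replacing $\bP(t)$ by $c\bP(t/c)$ does not change the limit set of $\bP(t)/t$. To prescribe exponents, it is therefore enough to construct a self-similar system whose ratio is a power of $p$ and whose values at the switch times are rational.

We use the pattern of Marnat \cite[\S3]{Mar}, with the middle components raised one at a time. We alternate two sets of parameters in order to adjust the ratio.

Let $1\leq m\leq C$ and $1\leq m'\leq C'$, and let $y>0$. A \emph{cycle} consists of the following three stages, in which $m$ and $m'$ are each repeated $n-2$ times:
\begin{align*}
y\,(1,1,m,\dots,m,C)&\longrightarrow y\,(1,m,\dots,m,C,CC')\\
&\longrightarrow y\,(1,C,Cm',\dots,Cm',CC')\\
&\longrightarrow yC\,(1,1,m',\dots,m',C').
\end{align*}
First, one coordinate rises from $y$ to $yCC'$. Next, each of the $n-2$ middle coordinates rises from $ym$ to $yCm'$. Last, the other coordinate equal to $y$ rises to $yC$, and it stays active for the next cycle. Each coordinate starts at a value not exceeding the one at which the previous coordinate stopped. So a concatenation of cycles is a system.

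The component $P_1$ is constant during the first two stages and has slope $1$ during the third. Thus the maxima of $P_1(t)/t$ are reached at the beginnings of cycles. The component $P_{n+1}$ has slope $1$ while the first active coordinate goes from $yC$ to $yCC'$, and is otherwise constant. Thus the minima of $P_{n+1}(t)/t$ are reached when this coordinate equals $yC$. For the cycle above, the two values are
\begin{equation}\label{values}
\frac{P_1}{t}=\frac1{2+(n-2)m+C},\qquad\frac{P_{n+1}}t=\frac{C}{1+(n-2)m+2C}.
\end{equation}

Given rational numbers $\hat\omega,\hat\lambda$ as in Theorem~\ref{unif}, put
\[
C=\hat\lambda\hat\omega,\qquad m=\frac{\hat\omega-1-C}{n-2}\ \text{ if } n\geq3,\qquad m=1\ \text{ if } n=2 .
\]
By \eqref{G} we have $1\leq m\leq C$, and in both cases $1+(n-2)m+C=\hat\omega$. The values \eqref{values} are then $1/(1+\hat\omega)$ and $\hat\lambda/(1+\hat\lambda)$. The second is less than $1/2$.

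Put $m'=1$ and $C'=\rho/C$, where $\rho$ is a large power of $p$. Alternate the cycle from $(m,C)$ to $(m',C')$ with the cycle from $(m',C')$ to $(m,C)$. This gives a self-similar system of ratio $CC'=\rho$, with rational values at the switch times. For the second cycle, the values \eqref{values} tend to $0$ and $1/2$ as $\rho\to\infty$. For $\rho$ large enough we therefore have
\[
\limsup_{t\to\infty}\frac{S_1(\bP(t))}t=\frac1{1+\hat\omega},\qquad
\limsup_{t\to\infty}\frac{S_n(\bP(t))}t=1-\liminf_{t\to\infty}\frac{P_{n+1}(t)}t=\frac1{1+\hat\lambda}.
\]
Propositions~\ref{real} and~\ref{dict} now give the required point.\qed

\section{Proof of Theorem \ref{ord}}\label{Sord}

As in Roy's construction \cite{RoySpec}, we use one excursion from the diagonal for each exponent. Put $N=n+1$ and, for $1\leq k\leq n$,
\[
\varphi_k=\frac1{1+\omega_{n-k}},\qquad\alpha_k=\frac{\varphi_k}k,\qquad\beta_k=\frac{1-\varphi_k}{N-k}.
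\]
In these terms, the strict inequalities \eqref{L} read
\[
0<\alpha_1<\dots<\alpha_n<\frac1N,\qquad\beta_1<\dots<\beta_n .
\]
In particular $\alpha_k<1/N<\beta_k$. Let $v_0=(1/N,\dots,1/N)$. For $1\leq k\leq n$, let $v_k$ have its first $k$ coordinates equal to $\alpha_k$ and its other coordinates equal to $\beta_k$. We have $S_j(v_k)=j\alpha_k$ for $j\leq k$, and $S_j(v_k)=1-(N-j)\beta_k$ for $j\geq k$. Hence, for $1\leq j\leq n$,
\begin{equation}\label{strict}
S_j(v_j)=\varphi_j,\qquad S_j(v_k)>\varphi_j\quad(0\leq k\leq n,\ k\neq j).
\end{equation}

Let $M$ be a large integer. To \emph{raise} a group of equal coordinates from $y$ to $y'$, we perform $M$ rounds. In each round the coordinates of the group increase in turn by $(y'-y)/M$. These moves obey the rules of a system.

The $k$-th \emph{excursion} starts from a point $(y,\dots,y)$. It raises the last $N-k$ coordinates to $y\beta_k/\alpha_k$, and then raises the first $k$ coordinates to the same value. The function $S_k(\bP(t))$ is constant in the first half and has slope $1$ in the second. So the minimum of $S_k(\bP(t))/t$ on the excursion is reached between the two halves, where $\bP(t)/t=v_k$. It equals $\varphi_k$.

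Throughout the excursion, $\bP(t)/t$ stays within $O(1/M)$ of the segment $[v_0,v_k]$. By \eqref{strict}, if $M$ is large enough, we have $S_j(\bP(t))/t>\varphi_j$ on this excursion for all $j\neq k$.

Choose a power $\rho$ of $p$ greater than $\prod_k\beta_k/\alpha_k$, independently of $M$. Starting from $(1,\dots,1)$, perform the $n$ excursions, and then raise all $N$ coordinates to $\rho$. In this last stage $\bP(t)/t$ is within $O(1/M)$ of $v_0$. So for large $M$ we have $S_j(\bP(t))/t>\varphi_j$ there for all $j$. Extend $\bP$ by $\bP(\rho t)=\rho\bP(t)$. This self-similar system has rational values at its switch times, and
\[
\liminf_{t\to\infty}\frac{S_k(\bP(t))}t=\varphi_k=\frac1{1+\omega_{n-k}}\qquad(1\leq k\leq n).
\]
We conclude again by Propositions~\ref{real} and~\ref{dict}.\qed

\end{document}
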